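\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
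\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Parity of ranks in families]{Parity of ranks in families and rational points on almost all quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (11G05, 11G10, 14G05, 14J26, 14J27)}

\begin{abstract}
We show that root numbers and parities of Selmer ranks vary in almost every quadratic twist of a non-isotrivial family of elliptic curves over projective space, and of a large class of families of Jacobians. This holds over any number field and needs neither Chowla's conjecture nor the squarefree conjecture. Given the finiteness of Shafarevich--Tate groups, rational points are therefore Zariski dense on $100\%$ of the quadratic twists of any such elliptic fibration, and of any non-isotrivial del Pezzo surface of degree $1$. The proof rests on a local formula for the total parity of four twists.
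\end{abstract}

\maketitle

\section{Introduction}

Local formulae for the parity of ranks, such as those of \cite{DD09,DGKM,Mor}, are a way to find rational points that no known construction produces: an abelian variety of odd rank has a point of infinite order. To use this on the fibres of a family, one must show that odd parity occurs. Even for elliptic surfaces over $\Q$, and even granting the parity conjecture, this has been known in general only under two open conjectures of analytic number theory. The reason is that the parity for the fibre at $t$ depends on the prime factors of its discriminant, a polynomial of large degree in $t$.

In this paper we remove both conjectures, for families of arbitrary degree over any number field, at the cost of discarding a density zero set of quadratic twists of the family.

\subsection{Main results}
Let $K$ be a number field and let $\cC$ be the group of characters $\chi:G_K\to\{\pm1\}$, ordered by the norm $N(\chi)$ of the finite part of the conductor. A statement holds for \emph{almost all} $\chi$ if the exceptions have density zero. Densities of subsets of $\PP^n(K)$ are taken with respect to the usual height. We write $A^\chi$ for the quadratic twist of an abelian variety or abelian scheme $A$, and $\rk_p(A/K)$ and $w(A/K)$ for the $p^\infty$-Selmer rank and the global root number.

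Our statements about rational points use the following.
\begin{equation}\tag{F}\label{F}
\textit{Shafarevich--Tate groups of abelian varieties over number fields are finite.}
\end{equation}
This finiteness is reported in \cite[Section 1]{Geh} as a recent theorem of OpenAI. We have not examined that proof, so we keep \eqref{F} as an explicit hypothesis. It serves only to pass from Selmer ranks to Mordell--Weil ranks.

\begin{theorem}\label{thm:main}
Let $U\subseteq\PP^n_K$ be open and let $\cE\to U$ be an elliptic curve with non-constant $j$-invariant. Assume \eqref{F}. Then, for almost all $\chi\in\cC$, the set $\cE^\chi(K)$ is Zariski dense in the total space $\cE^\chi$. In particular, $\cE(K')$ is Zariski dense in $\cE$ for almost all quadratic extensions $K'/K$.
\end{theorem}

A del Pezzo surface $X/K$ of degree $1$ is a smooth surface $y^2=x^3+f(t_0,t_1)x+h(t_0,t_1)$ in $\PP(1,1,2,3)$, with $f$ and $h$ forms of degrees $4$ and $6$. We call it \emph{non-isotrivial} if $f^3$ and $h^2$ are linearly independent. Write $X^\chi$ for its twist by the Bertini involution $y\mapsto-y$, and $\Lambda\cong E_8$ for the orthogonal complement of the canonical class in $\mathrm{Pic}(X_{\Kbar})$.

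\begin{cor}\label{cor:dp}
Let $X/K$ be a non-isotrivial del Pezzo surface of degree $1$, and assume \eqref{F}. Then $X^\chi(K)$ is Zariski dense for almost all $\chi$. If $(\Lambda/2\Lambda)^{G_K}=0$, for example if $G_K$ acts through the full Weyl group, then for almost all $\chi$ the surface $X^\chi$ has the Hilbert property, that is, $X^\chi(K)$ is not thin.
\end{cor}

\begin{remark}
Every del Pezzo surface of degree $1$ has a rational point, and it is a long-standing question whether its rational points are always dense. For results on special families, or in the presence of a suitable second point, see \cite{VA,SvL,DesW}. Corollary \ref{cor:dp} applies to every non-isotrivial surface, but it does not settle the question for any individual twist.
\end{remark}

Theorem \ref{thm:main} follows from an unconditional result which also covers fibres of higher dimension. Let $\cA\to U$ be an abelian scheme over a non-empty open subset of $\PP^n_K$. We call it a \emph{family of Jacobians} if $\cA=\mathrm{Pic}^0_{C/U}$ for a smooth proper curve $C\to U$ with geometrically connected fibres.

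\begin{definition}\label{def:odd}
We say that $\cA$ has an \emph{odd degeneration} if there are a smooth curve $Z/\Kbar$, a point $z\in Z(\Kbar)$ and a morphism $Z\setminus\{z\}\to U_{\Kbar}$ such that the pull-back of $\cA$ extends to a semiabelian scheme over $Z$ whose fibre at $z$ has toric part of odd dimension.
\end{definition}

An elliptic curve with non-constant $j$-invariant has an odd degeneration: restrict to a line on which $j$ is non-constant, and apply semistable reduction at a pole of $j$. So does a family of Jacobians whose curves degenerate to an irreducible curve with one node.

\begin{theorem}\label{thm:parity}
Suppose that $\cA\to U$ has an odd degeneration. Then, for almost all $\chi\in\cC$, each of the sets
\[\{b\in U(K): w(\cA_b^\chi/K)=\epsilon\},\qquad \epsilon\in\{\pm1\},\]
has positive upper density. If $\cA$ is a family of Jacobians, the same holds with $(-1)^{\rk_2(\cA^\chi_b/K)}$ in place of $w(\cA_b^\chi/K)$.
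\end{theorem}

Consequently, Theorem \ref{thm:main} extends to families of Jacobians with an odd degeneration and geometrically simple generic fibre; see Theorem \ref{thm:jac}.

\begin{remark}
The use of root numbers to study rational points on elliptic surfaces goes back to Rohrlich \cite{Roh} and Manduchi \cite{Man}. Helfgott \cite{Hel} and Desjardins \cite{Des} proved that the root number varies in every non-isotrivial family over $\PP^1_\Q$, assuming Chowla's conjecture and the squarefree conjecture for binary forms attached to the singular fibres. They treat every twist, but their results are unconditional only when these forms have factors of small degree. If we assume the squarefree conjecture but not Chowla's, then the exceptional set is finite for such a family with a multiplicative fibre; see Proposition \ref{prop:finite}.
\end{remark}

A fibration in abelian varieties with a section over a special base is special, so Campana's conjecture \cite{Cam} predicts that its rational points are \emph{potentially dense}, that is, Zariski dense over some number field. The same local calculations give the following cases.

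\begin{theorem}\label{thm:potential}
Assume \eqref{F}. Rational points are potentially dense on the total space of:
\begin{itemize}
\item[(i)] any elliptic curve with non-constant $j$-invariant over a variety that is rationally dominated by the product of a projective space and an abelian variety;
\item[(ii)] any abelian scheme over an open subset of $\PP^n_K$ with an odd degeneration and geometrically simple generic fibre.
\end{itemize}
\end{theorem}

\begin{remark}
By (i) and Faltings' theorem, a non-isotrivial elliptic surface with a section has potentially dense rational points precisely when its base has genus at most $1$. For such surfaces, Grant and Manduchi \cite{GM1,GM2} deduced potential density from root number computations and conjectures of Birch--Swinnerton-Dyer type. For elliptic K3 surfaces it is a theorem of Bogomolov and Tschinkel \cite{BT}.
\end{remark}

\subsection{A local formula}
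The parity for one twist involves every bad place of the fibre. For four twists whose characters have trivial product, only a fixed finite set of places survives.

\begin{notation}\label{not:s}
For $b\in U(K)$ and $\chi\in\cC$, let $s(b,\chi)$ denote either $w(\cA_b^\chi/K)$ (the \emph{root number case}) or, if $\cA$ is a family of Jacobians, $(-1)^{\rk_2(\cA_b^\chi/K)}$ (the \emph{Selmer case}). An abelian variety over a local field is \emph{split semistable of toric rank $r$} if it has semistable reduction with toric part $\mathbb{G}_m^r$. We allow $r=0$.
\end{notation}

\begin{theorem}\label{thm:local}
Let $\chi_1,\dots,\chi_4\in\cC$ have trivial product, and let $\Sigma$ be the finite set of places at which their restrictions are pairwise distinct. There are locally constant functions $\sigma_v:U(K_v)\to\{\pm1\}$, for $v\in\Sigma$, such that
\[\prod_{i=1}^4s(b,\chi_i)=\prod_{v\in\Sigma}\sigma_v(b)\qquad\text{for all }b\in U(K).\]
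Suppose that $v\in\Sigma$ does not divide $2$, that $b\in U(K_v)$, and that $\cA_b$ is split semistable of toric rank $r$. In the Selmer case, suppose also that $C_b(K_v)\neq\emptyset$. Then $\sigma_v(b)=(-1)^r$.
\end{theorem}

\begin{remark}
For a single abelian variety, the cancellation at places with cyclic decomposition group is due to T.~and V.~Dokchitser \cite{DD09,DD10,DD11}, and the formulae of Section \ref{sec:isog} are variants of theirs and of those in \cite{DGKM,Mor}. The new step is to read Theorem \ref{thm:local} as a constraint on the set of twists in which the sign fails to vary. That set must avoid certain quadruples, and this is enough to force it to have density zero.
\end{remark}

\subsection{Layout of the paper}
Section \ref{sec:char} concerns quadratic characters only, and proves the density zero criterion just mentioned. Section \ref{sec:isog} studies the isogenies attached to two Brauer relations. We prove Theorem \ref{thm:local} in Section \ref{sec:local} and Theorem \ref{thm:parity} in Section \ref{sec:parity}. The results on rational points are deduced in Section \ref{sec:points}.

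\section{Sets of quadratic characters}\label{sec:char}

For $D\subseteq\cC$, write $D(x)=\{\chi\in D:N(\chi)\le x\}$. We use two standard facts (see \cite{Wood}). First, $\#\cC(x)\sim c_Kx$ for some $c_K>0$. Second, if $T$ is a finite set of primes not dividing $2$, then the characters unramified at every prime of $T$ have density
\begin{equation}\label{eq:unram}
\prod_{v\in T}\big(1+(Nv)^{-1}\big)^{-1}.
\end{equation}
Multiplication by a fixed character changes $N(\chi)$ by a bounded factor, so it preserves sets of density zero.

Fix a finite Galois extension $k/K$. Let $P$ be a set of primes of $K$ not dividing $2$, which contains all but finitely many of the primes that split completely in $k$.

\begin{definition}
A \emph{$P$-quadruple} consists of four characters in $\cC$ with trivial product whose restrictions to $G_{K_v}$ are pairwise distinct for some $v\in P$.
\end{definition}

\begin{lemma}\label{lem:translate}
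Suppose that $D\subseteq\cC$ contains no $P$-quadruple. If $a\in\cC$ is non-trivial on $G_k$, then $D\cap aD$ has density zero.
\end{lemma}

\begin{proof}
Let $P_a$ be the set of $v\in P$ at which $a$ is unramified and non-trivial. By the Chebotarev density theorem, $\sum_{v\in P_a}(Nv)^{-1}$ diverges.

Let $\psi,\psi'\in D\cap aD$. The characters $\psi,a\psi,\psi',a\psi'$ lie in $D$ and have trivial product. If exactly one of $\psi$ and $\psi'$ were ramified at some $v\in P_a$, these four characters would be pairwise distinct at $v$. Hence all elements of $D\cap aD$ are ramified at the same finite subset of $P_a$, and unramified on the rest of $P_a$. The result follows from \eqref{eq:unram}.
\end{proof}

\begin{proposition}\label{prop:zero}
A subset $D\subseteq\cC$ containing no $P$-quadruple has density zero.
\end{proposition}

\begin{proof}
Let $\Pi$ be the set of primes $\fp$ of $K$ that are unramified in $k$ and have a generator $\pi\equiv1\pmod 4$. The character $a_\fp$ of $K(\sqrt\pi)/K$ is ramified at $\fp$ and at no other finite place. By class field theory and the Chebotarev density theorem, $\sum_{\fp\in\Pi}(N\fp)^{-1}$ diverges.

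Fix $y>1$. Choose a finite subset $T\subseteq\Pi$, consisting of primes of norm at least $y$, for which \eqref{eq:unram} is at most $1/y$. For distinct $\fp,\fp'\in T$, the character $a_\fp a_{\fp'}$ is ramified at $\fp$, so is non-trivial on $G_k$. By Lemma \ref{lem:translate}, the set
\[a_\fp D\cap a_{\fp'}D=a_\fp\,(D\cap a_\fp a_{\fp'}D)\]
has density zero.

Suppose that $\chi\in D(x)$ is ramified at $\fp\in T$. The inertia group at $\fp$ has a unique character of order $2$, so $N(a_\fp\chi)=N(\chi)/N\fp\le x/y$. The number of $\chi\in D(x)$ ramified at some prime of $T$ is therefore at most
\[\sum_{\fp\in T}\#(a_\fp D)(x/y)\le\#\cC(x/y)+o(x).\]
The remaining elements of $D$ are unramified on $T$. Thus $D$ has upper density at most $2/y$, and $y$ was arbitrary.
\end{proof}

\section{Preliminary results on isogenies}\label{sec:isog}

Let $p$ be a prime. If $p=2$, let $G=C_2\times C_2$ and let $H_1,H_2,H_3$ be its subgroups of order $2$. If $p$ is odd, let $G$ be dihedral of order $2p$, let $H_1$ be its subgroup of order $p$, and let $H_2=H_3$ be a subgroup of order $2$. (Odd $p$ is needed only for Theorem \ref{thm:potential}(ii).) In both cases every proper subgroup of $G$ is cyclic, and the permutation modules
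\[M=\Z[G]\oplus\Z^2\qquad\text{and}\qquad M'=\bigoplus_{i=1}^3\Z[G/H_i]\]
have the same character. Fix an injective $G$-homomorphism $\Phi:M\to M'$, and let $m$ be the order of its cokernel.

Let $L/K$ be a Galois extension with group $G$, and put $L_i=L^{H_i}$. Let $A/K$ be an abelian variety of dimension $g\geq 1$. If $p=2$, we assume that $A$ is the Jacobian of a curve $C$. If $p$ is odd, we assume that $A$ has a polarisation of degree prime to $p$. As in \cite[Section 2]{Mil72} and \cite[Section 4]{DD10}, the map $\Phi$ induces an isogeny
\[\phi:A\otimes M=\Res_{L/K}A\times A^2\longrightarrow A\otimes M'=\prod_{i=1}^3\Res_{L_i/K}A.\]

\begin{definition}\label{def:lambda}
For a place $v$ of $K$, let $z_v(\phi)=\#\coker/\#\ker$ for the map induced by $\phi$ on $K_v$-points. Recall that $C$ is \emph{deficient} over a local field if it has no rational divisor of degree $g-1$ there. If $p=2$, let $d_v$ be the total number of places above $v$ of the fields $L,L_1,L_2,L_3$ at which $C$ is deficient. If $p$ is odd, let $d_v=0$. With absolute values normalised so that the product formula holds, set
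\[\lambda_v(A,L/K)=(-1)^{d_v+\ord_p(z_v(\phi)|m|_v^g)}.\]
This depends on $A$ and $C$ only through their base change to $K_v$, and we use the same definition for varieties given over $K_v$.
\end{definition}

\begin{lemma}\label{lem:cyclic}
If the decomposition group at $v$ is a proper subgroup of $G$, then $\lambda_v(A,L/K)=1$. In particular, this holds if $v$ is archimedean or unramified in $L$.
\end{lemma}

\begin{proof}
The decomposition group $G_v$ is cyclic, so a finite $G_v$-set is determined by its permutation character. Hence the permutation bases of $M$ and $M'$ are isomorphic $G_v$-sets. It follows that
\[(L\times K\times K)\otimes_KK_v\cong(L_1\times L_2\times L_3)\otimes_KK_v,\]
so $d_v$ is even. It also follows that, over $K_v$, we may identify $\phi$ with the endomorphism of $B=A\otimes M$ induced by a $G_v$-endomorphism of $M$ of determinant $\pm m$.

Comparing Haar measures on the compact group $B(K_v)$ gives $z_v(\phi)=|\det(\phi\mid\Lie B)|_v^{-1}$. Over $\overline{K_v}$ we have $\Lie B=\Lie A\otimes M$, so this determinant is $\pm m^g$. Thus $z_v(\phi)|m|_v^g=1$.
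\end{proof}

\begin{lemma}\label{lem:toric}
Suppose that $v\nmid 2p$ has decomposition group $G$, and that $A/K_v$ is split semistable of toric rank $r$. If $p=2$, suppose also that $C(K_v)\ne\emptyset$. Then $\lambda_v(A,L/K)=(-1)^r$.
\end{lemma}

\begin{proof}
We have $d_v=0$ and $\ord_p|m|_v=0$. By \cite[Lemma 3.8]{Sch}, up to a power of the residue characteristic, $z_v(\phi)$ is the ratio of the Tamagawa numbers of $A\otimes M'$ and $A\otimes M$ over $K_v$. Tamagawa numbers are preserved by Weil restriction.

The extension $L/K$ is tame at $v$, so its inertia group has order $p$. The ramification index at $v$ is therefore $p$ for $L$, and $1,p,p$ in some order for $L_1,L_2,L_3$. Let $c$ be the Tamagawa number of $A/K_v$. As the torus is split, $c$ is the discriminant of the monodromy pairing on a lattice of rank $r$. An extension of ramification index $e$ multiplies that pairing by $e$, and so replaces $c$ by $e^rc$. The ratio in question is
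\[\frac{c\cdot p^rc\cdot p^rc}{p^rc\cdot c^2}=p^r.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:global}
\begin{itemize}
\item[(i)] If $p=2$, then $\prod_v\lambda_v(A,L/K)=(-1)^{\rk_2(A/L)}$.
\item[(ii)] If $p$ is odd and $\rk_p(A/L)=0$, then $\prod_v\lambda_v(A,L/K)=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $B=A\otimes M$ and $B'=A\otimes M'$. For an isogeny $\psi$, let $q(\psi)$ be the length of the cokernel of the map it induces on the Pontryagin duals of the $p^\infty$-Selmer groups modulo torsion. Write $\Sha_0$ for the $p$-primary part of the quotient of $\Sha$ by its maximal divisible subgroup. Global duality, in the form given by the proofs of \cite[Theorem I.7.3]{ADT} and \cite[Theorem 4.3]{DD10} (see also \cite[Section 5]{Mor}), yields
\begin{equation}\label{eq:duality}
\sum_v\ord_pz_v(\phi)\equiv q(\phi)+q(\phi^t)+\ord_p\big(\#\Sha_0(B)\,\#\Sha_0(B')\big)\pmod2,
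\end{equation}
where $\phi^t$ is the dual isogeny. The torsion subgroups contribute an even amount, because $B$ and $B'$ have polarisations of degree prime to $p$. Note also that $\prod_v|m|_v=1$.

In case (ii) we have $q(\phi)=q(\phi^t)=0$. The Cassels--Tate pairing is perfect and antisymmetric on $\Sha_0(B)$ and $\Sha_0(B')$, so these groups of odd order have square order. This proves (ii).

Now let $p=2$. For any finite extension $K'/K$, the integer $\ord_2\#\Sha_0(A/K')$ has the same parity as the number of places of $K'$ at which $C$ is deficient \cite[Theorem 8 and Corollary 12]{PS}. So the last term of \eqref{eq:duality} is congruent to $\sum_vd_v$, and it remains to show that $q(\phi^t\phi)\equiv\rk_2(A/L)\pmod 2$.

Under the natural principal polarisations, $\phi^t\phi$ is induced by $\Phi^t\Phi$, the transpose being taken for the inner products that make the permutation bases orthonormal. For a character $\chi$ of $G$, let $M_\chi$ and $M'_\chi$ be the $\chi$-parts of $M\otimes\Q$ and $M'\otimes\Q$. Up to isogeny, $B$ is the product of the $(A^\chi)^{\dim M_\chi}$, whence
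\[q(\phi^t\phi)=\sum_\chi\rk_2(A^\chi/K)\cdot\ord_2\det(\Phi^t\Phi\mid M_\chi).\]
Modulo squares, $\det(\Phi^t\Phi\mid M_\chi)$ is the ratio of the discriminants of $M'_\chi$ and $M_\chi$. This ratio is $2/4$ if $\chi\ne1$ and $8/4$ if $\chi=1$, so it always has odd valuation. Since $\sum_\chi\rk_2(A^\chi/K)=\rk_2(A/L)$, part (i) follows.
\end{proof}

\section{Proof of the local formula}\label{sec:local}

We first check that the local terms behave well in families. Keep $p$ and $L/K$ as in Section \ref{sec:isog}.

\begin{lemma}\label{lem:constant}
Let $V/K$ be a smooth variety and let $\cA\to V$ be an abelian scheme. If $p=2$, suppose that it is the Jacobian of a smooth proper curve $C\to V$. For each finite place $v$, the function $b\mapsto\lambda_v(\cA_b,L/K)$ is locally constant on $V(K_v)$.
\end{lemma}

\begin{proof}
The map $\Phi$ gives an isogeny $\phi:\mathcal B\to\mathcal B'$ of abelian schemes over $V$. Working Zariski locally on $V$, choose a nowhere vanishing invariant relative form $\omega$ of top degree on $\mathcal B'$. Then
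\[z_v(\phi_b)=\int_{\mathcal B'_b(K_v)}|\omega|_v\Big/\int_{\mathcal B_b(K_v)}|\phi^*\omega|_v.\]
Each integral is locally constant in $b$, being the fibre integral of a nowhere vanishing form along a proper submersion of $v$-adic manifolds.

It remains to treat $d_v$ when $p=2$. Curves of genus $1$ are never deficient, so suppose that the genus is $g\ge2$, and let $F/K_v$ be finite. Adding a canonical divisor and applying Riemann--Roch, we see that $C_b$ is not deficient over $F$ if and only if it has an effective $F$-rational divisor of degree $3g-3$. The relative symmetric power $\mathrm{Sym}^{3g-3}_VC$ is smooth and proper over $V$. The image of its $F$-points is therefore open and closed in $V(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Four quadratic characters with trivial product are either pairwise distinct or equal in pairs. The same is true of their restrictions to any $G_{K_v}$. We may assume that the $\chi_i$ are pairwise distinct, as otherwise $\Sigma$ is empty and both sides equal $1$. Let $L$ be the biquadratic extension cut out by $\chi_1\chi_2$ and $\chi_1\chi_3$. Then $\Sigma$ is the set of places whose decomposition group is all of $\Gal(L/K)$.

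\emph{The root number case.} Put $\sigma_v(b)=\prod_iw(\cA_b^{\chi_i}/K_v)$. For $v\notin\Sigma$ the factors cancel in pairs, which gives the product formula. Local root numbers are determined by the $\ell$-adic Tate module for a prime $\ell$ with $v\nmid\ell$, so $\sigma_v$ is locally constant by \cite[Theorem 5.1]{Kis}. If $\cA_b$ is split semistable of toric rank $r$, and $\chi$ is a quadratic character of $K_v^\times$, then
\[w(\cA_b^\chi/K_v)=\begin{cases}(-1)^r&\chi=1,\\ \chi(-1)^{\dim\cA_b}&\chi\ne1\end{cases}\]
by the formula for semistable abelian varieties in \cite[Section 3]{DD09}. For $v\in\Sigma$ not dividing $2$, the restrictions of the $\chi_i$ are all four such characters. Hence $\sigma_v(b)=(-1)^r$.

\emph{The Selmer case.} Take $p=2$. Suppose first that some $\chi_i$ is trivial. Then the $\chi_i$ are the characters of $\Gal(L/K)$, and $\sum_i\rk_2(\cA_b^{\chi_i}/K)=\rk_2(\cA_b/L)$. By Proposition \ref{prop:global}(i) and Lemmas \ref{lem:cyclic}, \ref{lem:toric} and \ref{lem:constant}, we may take $\sigma_v(b)=\lambda_v(\cA_b,L/K)$.

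Otherwise, the quadratic field $F$ cut out by $\chi_1$ is not contained in $L$, and
\[\sum_i\rk_2(\cA_b^{\chi_i}/K)=\rk_2(\cA_b/LF)-\rk_2(\cA_b/L).\]
We apply Proposition \ref{prop:global}(i) to both $L/K$ and $LF/F$, and set
\[\sigma_v(b)=\lambda_v(\cA_b,L/K)\prod_{u\mid v}\lambda_u(\cA_b,LF/F),\]
where $u$ runs over the places of $F$ above $v$. This is trivial for $v\notin\Sigma$ by Lemma \ref{lem:cyclic}, and locally constant for $v\in\Sigma$ by Lemma \ref{lem:constant}.

Finally, let $v\in\Sigma$ not divide $2$. If $v$ splits in $F$, the two factors $\lambda_u$ are equal. If it does not, then $F_u$ lies in the completion of $L$, which contains every quadratic extension of $K_v$. The decomposition group of $u$ in $LF/F$ then has order $2$, so $\lambda_u=1$. In both cases $\sigma_v(b)=\lambda_v(\cA_b,L/K)$, and Lemma \ref{lem:toric} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:parity}}\label{sec:parity}

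We use the following facts about rational points of projective space. If $S$ is a finite set of places, then the points lying in a given non-empty open subset of $\prod_{v\in S}\PP^n(K_v)$ have positive lower density, by equidistribution \cite{Pey}. Thin sets, and in particular proper closed subsets, have density zero \cite[Chapter 13]{Ser}.

\subsection{Variation of the sign}
An odd degeneration gives many places at which we can change the local term.

\begin{lemma}\label{lem:places}
Suppose that $\cA\to U$ has an odd degeneration. There is a finite Galois extension $k/K$ with the following property. For all but finitely many primes $v$ that split completely in $k$, there are $b_0,b_1\in U(K_v)$ such that $\cA_{b_0}$ has good reduction and $\cA_{b_1}$ is split semistable of odd toric rank. For a family of Jacobians, we may also arrange that $C_{b_0}$ and $C_{b_1}$ have $K_v$-points.
\end{lemma}

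\begin{proof}
Let $f:Z\setminus\{z\}\to U_{\Kbar}$ be as in Definition \ref{def:odd}. Let $\cG\to Z$ be the semiabelian scheme, and let $r$ be the dimension of the toric part of $\cG_z$. For a family of Jacobians, replace $Z$ by a suitable open subset of a finite cover, so that $f^*C$ has a section. Choose a point $z'\neq z$ of $Z$.

All these data, together with a splitting of the torus, are defined over a finite Galois extension $k/K$. For a suitable integer $N$, we can spread $Z$, $z$, $z'$ and $\cG$ out over $\mathcal O_k[1/N]$ so that $Z$ is smooth, $\cG$ is semiabelian, $\cG_{z'}$ is an abelian scheme, and $\cG_z$ is an extension of an abelian scheme by $\mathbb G_m^r$.

Let $v\nmid N$ split completely in $k$, and fix a $K$-embedding $k\hookrightarrow K_v$. Take $b_0=f(z')$. By Hensel's lemma there is a point $y\ne z$ in $Z(\mathcal O_v)$ with the same reduction as $z$. Take $b_1=f(y)$. Then $\cG_y$ is a semiabelian model of $\cA_{b_1}$ whose special fibre has toric part $\mathbb G_m^r$. The section of $f^*C$ gives the last assertion.
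\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
Let $s(b,\chi)$ be as in Notation \ref{not:s}, and let $P$ be the set of primes not dividing $2$ for which the conclusion of Lemma \ref{lem:places} holds. Fix $\epsilon\in\{\pm1\}$, and let $D$ be the set of $\chi$ for which $\{b\in U(K):s(b,\chi)=\epsilon\}$ has density zero. By Proposition \ref{prop:zero}, it suffices to show that $D$ contains no $P$-quadruple.

Suppose that $\chi_1,\dots,\chi_4\in D$ form one. For $b$ outside a set of density zero, all four signs $s(b,\chi_i)$ equal $-\epsilon$, so their product is $1$.

On the other hand, the set $\Sigma$ of Theorem \ref{thm:local} contains a prime $v\in P$. For the points of Lemma \ref{lem:places} we have $\sigma_v(b_0)=1$ and $\sigma_v(b_1)=-1$. Hence $\prod_{u\in\Sigma}\sigma_u$ equals $-1$ on a non-empty open subset of $\prod_{u\in\Sigma}U(K_u)$. By Theorem \ref{thm:local}, the product of the $s(b,\chi_i)$ is $-1$ on a set of positive lower density. This is a contradiction.
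\end{proof}

\subsection{The effect of a squarefree sieve}
This subsection is not needed for the results of the introduction. Let $E/\Q(t)$ be an elliptic curve. Let $R$ and $R_m$ be primitive squarefree forms in $\Z[x,y]$ whose zeros are the points of $\PP^1$ of bad and of multiplicative reduction respectively. The \emph{squarefree conjecture} for $R$ asserts that the upper density of coprime pairs $(x,y)$ with $\ell^2\mid R(x,y)$ for some prime $\ell>N$ tends to $0$ as $N\to\infty$. It holds if every irreducible factor of $R$ has degree at most $6$ \cite{Gre}, and in general it follows from the $abc$ conjecture \cite{Gra}.

\begin{proposition}\label{prop:finite}
Suppose that $R_m$ is non-constant and that the squarefree conjecture holds for $R$. Then the conclusions of Theorem \ref{thm:parity} hold for all but finitely many quadratic twists of $E$.
\end{proposition}

\begin{proof}
As the $2$-parity conjecture holds for elliptic curves over $\Q$ \cite{Mon}, we need only consider root numbers. There is a finite set of places $S_0\supseteq\{2,3,\infty\}$ such that the following hold for every prime $\ell\notin S_0$.
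\begin{itemize}
\item[(a)] If $x,y$ are coprime and $\ell^2\nmid R(x,y)$, then the conductor exponent of $E_{x/y}$ at $\ell$ is $1$ if $\ell\mid R_m(x,y)$, and is $0$ or $2$ otherwise.
\item[(b)] The form $R_m$ takes both square and non-square values on the subset of $\mathbb F_\ell^2$ where $R\neq0$.
\end{itemize}
Indeed, (a) follows from Tate's algorithm and (b) from the Weil bound.

Suppose that the conclusion fails for both $\chi$ and $\chi'$. Then $w(E_t^\chi/\Q)\,w(E_t^{\chi'}/\Q)$ is constant outside a set of density zero. It suffices to show that $\psi=\chi\chi'$ is unramified outside $S_0$.

Let $S$ be the union of $S_0$ and the primes at which $\chi$ or $\chi'$ ramifies. Let $x,y$ be coprime with $R(x,y)$ squarefree outside $S$, and put $t=x/y$. By (a) and the formula for unramified twists, the product of the two local root numbers at $\ell\notin S$ is $\psi_\ell(R_m(x,y))$. Artin reciprocity then gives
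\[w(E_t^\chi/\Q)\,w(E_t^{\chi'}/\Q)=\prod_{v\in S}w(E_t^\chi/\Q_v)\,w(E_t^{\chi'}/\Q_v)\,\psi_v(R_m(x,y)).\]
The factor at $v$ is locally constant on the subset of $\Q_v^2$ where $R\neq0$, and at $v=\infty$ it is constant on rays.

Suppose that $\psi$ ramifies at $\ell\notin S_0$. Whenever $\ell\nmid R(x,y)$, the factor at $\ell$ is the Legendre symbol of $-R_m(x,y)$ modulo $\ell$, and by (b) it takes both values. The squarefree conjecture provides a positive proportion of pairs $(x,y)$ as above in any open sector and any primitive congruence class supported on $S$. So the left hand side takes each value on a set of positive lower density, a contradiction.
\end{proof}

\section{Rational points}\label{sec:points}

\subsection{Proof of Theorem \ref{thm:main}}
We pass from ranks of fibres to points on the total space as follows.

\begin{lemma}\label{lem:dense}
Let $U\subseteq\PP^n_K$ be open and let $\cA\to U$ be an abelian scheme with geometrically simple generic fibre. Let $L/K$ be a finite extension, and suppose that the set of $b\in U(K)$ with $\cA_b(L)$ infinite has positive upper density. Then $\cA(L)$ is Zariski dense in $\cA$.
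\end{lemma}

\begin{proof}
For $b$ outside a thin set, the $2$-adic Galois image of $\cA_b$ equals that of the generic fibre \cite[Section 10.6]{Ser}. By Faltings' theorem, the two then have the same geometric endomorphism algebra (see \cite[Section 1]{Noot}), so $\cA_b$ is geometrically simple. An infinite subgroup of a simple abelian variety is Zariski dense. The closure of $\cA(L)$ therefore contains $\cA_b$ for a set of $b$ of positive upper density, and such a set is Zariski dense in $U$.
\end{proof}

Theorem \ref{thm:main} is the case of relative dimension $1$ of the next result.

\begin{theorem}\label{thm:jac}
Let $\cA\to U$ be a family of Jacobians with an odd degeneration and geometrically simple generic fibre. Assume \eqref{F}. Then $\cA^\chi(K)$ is Zariski dense in $\cA^\chi$ for almost all $\chi$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:parity} and \eqref{F}, for almost all $\chi$ the group $\cA^\chi_b(K)$ has odd rank for a set of $b$ of positive upper density. Now apply Lemma \ref{lem:dense} to $\cA^\chi$.
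\end{proof}

\subsection{Del Pezzo surfaces of degree $1$}
Blowing up the base point of the anticanonical pencil of $X$ gives a rational elliptic surface with a section, whose singular fibres have type $\mathrm I_1$ or $\mathrm{II}$. Its geometric Mordell--Weil group is $\Lambda$ \cite[Section 10]{Shi}. The Bertini involution acts as $-1$ on the fibres, so this construction takes $X^\chi$ to the quadratic twist by $\chi$.

\begin{lemma}\label{lem:noisog}
If $X$ is non-isotrivial, then the generic fibre $E$ of this elliptic surface admits no isogeny of prime degree over $\Kbar(t)$.
\end{lemma}

\begin{proof}
Suppose that $E\to E'$ has prime degree $\ell$. In characteristic $0$ it extends to an \'etale map of N\'eron models over $\PP^1$. So $E$ and $E'$ have isomorphic Hodge bundles, and their minimal discriminants have the same degree. At a fibre of type $\mathrm{II}$, the curve $E'$ has additive reduction, so its discriminant vanishes to order at least $2$. At a fibre of type $\mathrm I_1$, the Tate parametrisation shows that $E'$ has type $\mathrm I_\ell$. Since $j$ has a pole, the second case occurs, and the discriminant of $E'$ has the larger degree. This is a contradiction.
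\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dp}]
The first assertion follows from Theorem \ref{thm:main}. Now suppose that $(\Lambda/2\Lambda)^{G_K}=0$. Let $W\to\PP^1$ be the elliptic surface obtained from $X^\chi$, with generic fibre $E$, so that $E(\Kbar(t))=\Lambda\otimes\chi$. For almost all $\chi$, the following hold.
\begin{itemize}
\item[(a)] The set of $t\in\PP^1(K)$ with $E_t(K)$ infinite has positive upper density.
\item[(b)] Some element of $G_K$ acts as $-1$ on $\Lambda\otimes\chi$.
\end{itemize}
Here (a) follows from Theorem \ref{thm:parity} and \eqref{F}, while (b) holds unless $\chi$ factors through the finite image of $G_K$ in $\mathrm{Aut}(\Lambda)$. Fix such a $\chi$. By (b), the invariants of $(\Lambda\otimes\chi)/m$ are killed by $2$ for each $m\ge2$. They therefore embed in $(\Lambda/2\Lambda)^{G_K}$, so
\begin{equation}\label{eq:noinv}
\big(E(\Kbar(t))/m\big)^{G_K}=0.
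\end{equation}

Let $\pi:Y\to W$ be a finite morphism of degree at least $2$, with $Y$ normal and geometrically integral. We claim that there is an integer $m\ge2$ such that, for $t\in\PP^1(K)$ outside a set of density zero, $\pi(Y_t(K))$ is either finite or equal to $mE_t(K)$. Let $Y_\eta$ be the generic fibre of $Y\to\PP^1$, a smooth projective curve over $K(t)$. There are four cases.

If $Y_\eta$ is not geometrically connected, then $Y\to\PP^1$ factors through a geometrically integral cover of $\PP^1$ of degree at least $2$. So $Y_t(K)$ is empty for $t$ outside a thin set.

If $Y_\eta$ is geometrically connected of genus at least $2$, then $Y_t(K)$ is finite for all but finitely many $t$, by Faltings' theorem.

Suppose that $Y_\eta$ has genus $1$ and has no point over the completion of $\Kbar(t)$ at some $\theta\in\PP^1(\Kbar)$. In a smooth projective model of $Y$, the fibre above $\theta$ then has no component of multiplicity $1$. By \cite[Theorem 1.2]{LS}, the set of $t$ whose fibre is everywhere locally soluble has density zero.

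In the remaining case, $Y_\eta$ has genus $1$ and has points over every completion of $\Kbar(t)$. The map $Y_\eta\to E$ is \'etale. By Lemma \ref{lem:noisog}, the induced isogeny of Jacobians is multiplication by some $m\ge2$, up to isomorphism. Thus $Y_\eta$ is an $m$-covering of $E$, with class $\beta\in H^1(K(t),E[m])$. The Shafarevich--Tate group of $E/\Kbar(t)$ is the Brauer group of the rational surface $W_{\Kbar}$, so it vanishes. Hence the restriction of $\beta$ to $\Kbar(t)$ lies in $E(\Kbar(t))/m$. It is $G_K$-invariant, so it is zero by \eqref{eq:noinv}. As $E(\Kbar(t))$ is torsion-free, inflation--restriction gives $\beta=0$. So $Y_\eta\to E$ is isomorphic to multiplication by $m$, which proves the claim.

Now take finitely many such covers $\pi_i:Y_i\to W$, with associated integers $m_i$. By (a), there are infinitely many $t$ for which $E_t(K)$ is infinite and the claim applies to every $\pi_i$. For each such $t$, choose a surjection $E_t(K)\to\Z$. Infinitely many points have image congruent to $1$ modulo $\prod_im_i$, and none of them lies in any $m_iE_t(K)$. Hence $W(K)\setminus\bigcup_i\pi_i(Y_i(K))$ meets infinitely many fibres in an infinite set, and is Zariski dense. This is the Hilbert property for $W$, and so for $X^\chi$.
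\end{proof}

\subsection{Proof of Theorem \ref{thm:potential}}
In both parts we are free to replace $K$ by a finite extension.

\begin{proof}[Proof of part \textup{(i)}]
After pulling back, we may assume that the elliptic curve $\cE$ is defined over a non-empty open subset $V$ of $\PP^n\times A_0$, where $A_0$ is an abelian variety. The $j$-invariant omits only finitely many values on $V(\Kbar)$. Enlarging $K$, we can therefore find $b_0\in V(K)$ and a prime $v\nmid2$ at which $\cE_{b_0}$ has split multiplicative reduction. We may also assume that $A_0(K)$ is Zariski dense in $A_0$.

By weak approximation, there is a biquadratic extension $L/K$ with full decomposition group at $v$, in which the primes above $2$ and the other bad primes of $\cE_{b_0}$ split completely. Let $\Sigma$ be the set of places with full decomposition group. By Proposition \ref{prop:global}(i) and Lemmas \ref{lem:cyclic} and \ref{lem:toric}, $\rk_2(\cE_{b_0}/L)$ is odd. By Lemma \ref{lem:constant}, so is $\rk_2(\cE_b/L)$ for every $b\in V(K)$ sufficiently close to $b_0$ at the places of $\Sigma$.

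The set of these $b$ contains the product of a Zariski dense subset of $\PP^n(K)$ and a coset of a finite index subgroup of $A_0(K)$. It is therefore Zariski dense. For each such $b$, the group $\cE_b(L)$ is infinite by \eqref{F}. Hence $\cE(L)$ is Zariski dense.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Let $\cA\to U$ be the abelian scheme and let $k$ be as in Lemma \ref{lem:places}. Shrinking $U$, fix a polarisation of $\cA$. Choose an odd prime $p$ that does not divide its degree and is unramified in $k/\Q$. By the Chebotarev density theorem, there is a prime $v\nmid2p$ to which Lemma \ref{lem:places} applies and with $Nv\equiv-1\pmod p$. If $\varpi$ is a uniformiser at $v$, then $K_v(\mu_p,\varpi^{1/p})/K_v$ is dihedral of order $2p$.

This local extension is the completion of a dihedral extension $L/K$ of order $2p$. To see this, choose a quadratic extension $L_1/K$ in which $v$ is inert, with non-trivial automorphism $\tau$. The local extension is cut out by a character $\theta$ of order $p$ over the completion of $L_1$, and $\theta^\tau=\theta^{-1}$. By the Grunwald--Wang theorem, $\theta$ is the local component of a character $\psi$ of $G_{L_1}$ of order $p$. The character $\psi/\psi^\tau$ has local component $\theta^2$, and we let $L$ be the field it cuts out.

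By Lemmas \ref{lem:cyclic} and \ref{lem:constant}, $\prod_u\lambda_u(\cA_b,L/K)$ is a product of locally constant functions of $b$ over a fixed finite set of places. By Lemmas \ref{lem:toric} and \ref{lem:places}, the factor at $v$ takes both values. So the product is $-1$ for a set of $b\in U(K)$ of positive lower density. For these $b$ we have $\rk_p(\cA_b/L)>0$ by Proposition \ref{prop:global}(ii), and so $\cA_b(L)$ is infinite by \eqref{F}. Lemma \ref{lem:dense} now shows that $\cA(L)$ is Zariski dense.
\end{proof}

\end{document}
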